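# De Giorgi's reverse approximation conjecture in Hilbert spaces and for nonsmooth energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Giorgi conjectured, and Fleißner and Savaré proved, that every solution of a C¹ gradient flow in finite dimension is a minimizing movement for perturbations of the energy that vanish in the Lipschitz seminorm. We prove this for every solution in every Hilbert space, and for every energy that is the sum of a convex lower semicontinuous function and a C¹ function, under the necessary quadratic lower bound. The perturbations vanish in C¹, and the discrete solutions are unique. The main step shows that every solution is a limit of solutions of well-posed gradient flows.

## 1. Introduction

Let $H$ be any real Hilbert space. We consider energies
$$\phi=\phi_0+f,\qquad \phi_0:H\to(-\infty,+\infty]\ \text{proper, convex, lower semicontinuous},\qquad f\in C^1(H),$$
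and put $\partial\phi=\partial\phi_0+\nabla f$. An *orbit* of $\phi$ is a continuous curve $u$, locally absolutely continuous after its initial time, with
$$-u'(t)\in\partial\phi(u(t))\quad\text{for a.e. }t.$$
For $\phi_0=0$ these are the classical solutions of $u'=-\nabla f(u)$. Orbits need not be determined by their initial value.

The minimizing movement scheme with perturbation $\psi$ and steps $\tau_n$ is
$$U^0=u_0,\qquad U^n\in\operatorname*{argmin}_{y\in H}\Big\{\phi(y)+\psi(y)+\frac{|y-U^{n-1}|^2}{2\tau_n}\Big\}.\tag{1}$$
Given a family $(\psi_\tau)$, take $\psi=\psi_\tau$ and $\tau_n=\tau$. Each infinite sequence solving (1) defines a *discrete solution* $U_\tau$, equal to $u_0$ at $0$ and to $U^n$ on $((n-1)\tau,n\tau]$. Pointwise limits of discrete solutions as $\tau\downarrow0$ form the set $\mathrm{MM}$. Pointwise limits along sequences $\tau\downarrow0$ form the set $\mathrm{GMM}$.

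If (1) is solvable for some Lipschitz $\psi$, then for some $c_0>0$
$$\phi(x)\ge-c_0(1+|x|^2)\quad\text{for all }x\in H.\tag{Q}$$

### Known results

De Giorgi [DG, Conjecture 1.1] conjectured that, for $\dim H<\infty$ and $\phi$ Lipschitz and $C^1$, a curve is an orbit if and only if it lies in $\mathrm{GMM}$ for some family with $\operatorname{Lip}\psi_\tau\to0$. Versions allowing approximate minimizers were studied in [GGS, G].

To our knowledge, the best results are those of Fleißner and Savaré [FS]. They assume that $\phi\in C^1(H)$ satisfies (Q), and prove the following.

* If $\dim H<\infty$, then for every orbit $u$ there is a family with $\operatorname{Lip}\psi_\tau\to0$ and $\mathrm{MM}=\mathrm{GMM}=\{u\}$ [FS, Theorem 6.4].
* If $\dim H=\infty$, the approximation holds for *minimal* orbits, those that spend zero time at critical points before becoming constant. It holds on bounded time intervals, and on $[0,\infty)$ if $\liminf_{t\to\infty}|\nabla\phi(u(t))|=0$ [FS, Theorem 4.8].

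Their perturbations involve the distance from a set of sampled points of an orbit, so they are nonsmooth and tied to the time grid.

### New results

Write $\|\psi\|_{C^1}=\sup|\psi|+\sup|\nabla\psi|$. A minimizer is *strong* if every minimizing sequence converges to it.

**Theorem 1.** *Assume (Q), and let $u$ be any orbit of $\phi$ on $[0,\infty)$, with $u_0=u(0)$. There are $\psi_\tau\in C^1(H)$ with $\|\psi_\tau\|_{C^1}\to0$ such that for each small $\tau$ there is exactly one discrete solution $U_\tau$, and $U_\tau\to u$ locally uniformly on $[0,\infty)$. In particular $\mathrm{MM}=\mathrm{GMM}=\{u\}$.*

We deduce this from a result in which the perturbation does not depend on the grid.

**Theorem 2.** *Let $u$ be an orbit of $\phi$ on $[0,T]$, let $u_0=u(0)$, and let $\varepsilon>0$. There is $\psi\in C^1(H)$ with $\|\psi\|_{C^1}\le\varepsilon$, vanishing outside the $\varepsilon$-neighbourhood of $u([0,T])$, with the following properties.*

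1. *The energy $\phi+\psi$ has exactly one orbit $w$ on $[0,T]$ starting at $u_0$, and $\sup|w-u|\le\varepsilon$. On a neighbourhood of $w([0,T])$, the function $f+\psi$ is $C^\infty$ with Lipschitz gradient.*
2. *If (Q) holds, there is $\bar\tau>0$ such that for every grid $0=t_0<\dots<t_N\le T$ with steps $\tau_n\le\bar\tau$, each problem in (1) has a strong minimizer $U^n$, and $|U^n-u(t_n)|\le\varepsilon$.*

**Corollary 3.** *Assume (Q) and $\phi(u_0)<\infty$. If $\operatorname{Lip}\psi_\tau\to0$, then $\mathrm{GMM}$ is a set of orbits from $u_0$, closed under locally uniform convergence. Conversely, every nonempty closed separable set of orbits from $u_0$ equals $\mathrm{GMM}$ for a family with $\|\psi_\tau\|_{C^1}\to0$.*

These results go beyond [FS] in three ways.

* For $\phi_0=0$, Theorem 1 removes the restrictions on the dimension, the orbit and the time interval.
* The term $\phi_0$ brings in parabolic equations and obstacle problems. An example is $u_t=\Delta u+g(u)$ in $L^2(\Omega)$, with $\Omega$ bounded, Dirichlet or Neumann conditions, and $g$ continuous of at most linear growth. For Neumann conditions and $g(u)=2\sqrt{u^+}$, all the functions $((t-a)^+)^2$, $a\ge0$, are orbits from $0$. Theorems 1 and 2 assume no compactness and allow infinite initial energy.
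* The $C^1$ perturbations, the uniqueness of discrete solutions, and Theorem 2 improve on [FS] already in $\mathbb R^d$.

Theorem 2 also shows that smoothing $f$ can select *any* solution of a gradient flow. Examples of non-selection by smoothing for transport equations appear in [CCS, DLG].

### Method and credits

We delete the times at which $u$ is critical, approximate the resulting orbit, and then put pauses back in. The deletion, and the rigidity of the resulting orbit, are ideas from [FS, §3] and [F]. Penalizing the distance from the orbit also comes from [FS].

To follow the orbit we aim at a moving target, in the spirit of the feedback in [CLSS]. We change targets transversally, as in the patchy fields of [AB]. The main work is to realize the changes of target and the pauses by a single smooth autonomous potential with small gradient.

## 2. Preliminaries

Put $A_\rho=\{y:\operatorname{dist}(y,A)\le\rho\}$. Let $\mathcal F$ be the space of $C^\infty$ functions on $H$ with bounded first and second derivatives.

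For $E=\phi_0+F$ with $F\in C^1(H)$, the *slope* $|\partial E|(x)=\inf\{|\xi|:\xi\in\partial E(x)\}$ is lower semicontinuous. It vanishes exactly at the *critical* points, where $0\in\partial E(x)$.

We use four classical facts. For (F1)–(F3) see [B, Lemmas 3.1 and 3.3, Theorem 3.6, Proposition 3.12].

**(F1)** For $g\in L^2(0,T;H)$, the inclusion $w'+\partial\phi_0(w)\ni g$ has a unique solution from each point of $\overline{\operatorname{dom}\phi_0}$. Two solutions satisfy
$$|w_1(t)-w_2(t)|\le|w_1(0)-w_2(0)|+\int_0^t|g_1-g_2|.$$

**(F2)** Along an orbit $w$ of $E$, the function $E\circ w$ is locally absolutely continuous for $t>0$, and up to $t=0$ if $E(w(0))<\infty$. Almost everywhere,
$$-(E\circ w)'=|w'|^2=|\partial E|^2(w).$$

**(F3)** Let $F\in\mathcal F$ and $\Lambda=\operatorname{Lip}\nabla F$. Then $E$ has a unique orbit $w_1$ on $[0,\infty)$ from each point of $\overline{\operatorname{dom}\phi_0}$. If $w_2'+\partial E(w_2)\ni g$, then
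$$|w_1(t)-w_2(t)|\le e^{\Lambda t}\Big(|w_1(0)-w_2(0)|+\int_0^t|g|\Big).$$
Moreover,
$$E(y)\ge E(x)+\langle\xi,y-x\rangle-\tfrac\Lambda2|y-x|^2\qquad(\xi\in\partial E(x)).\tag{2}$$

**(F4)** For $F\in\mathcal F$, the unperturbed scheme for $E$ converges to the orbit, uniformly on bounded intervals, as the largest step tends to $0$ [AGS, Chapter 4]. Initial data in $\overline{\operatorname{dom}\phi_0}$ are covered by density, since the $n$-th step is a $(1-\Lambda\tau_n)^{-1}$-Lipschitz map.

For $F\in\mathcal F$, say that $E$ has *velocity* $\nu$ at $z$ if $-\nu\in\partial E(z)$ and the orbit $z(\cdot)$ from $z$ satisfies
$$z(t)=z+t\nu+o(t),\qquad E(z(t))=E(z)-t|\nu|^2+o(t).$$
This depends only on $E$ near $z$. By (F2), along any orbit $w$ the energy $E$ has velocity $w'(t)$ at $w(t)$ for a.e. $t$.

**Lemma 4 (cutoffs).** *For compact $A\ne\emptyset$ and $\rho>0$ there is $\zeta_{A,\rho}\in\mathcal F$ with values in $[0,1]$ and Lipschitz constant at most $3/\rho$, equal to $1$ on $A_{\rho/2}$ and to $0$ where $\operatorname{dist}(\cdot,A)\ge\rho$.*

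*Proof.* For a fine finite net $(x_i)$ in $A$ and large $k$, the function
$$d(y)=-k^{-1}\log\sum_i\exp\big(-k\sqrt{|y-x_i|^2+k^{-2}}\big)$$
lies in $\mathcal F$, is $1$-Lipschitz, and is within $\rho/20$ of $\operatorname{dist}(y,A)$. Compose it with a smooth $3/\rho$-Lipschitz function that decreases from $1$ to $0$ on $[0.55\rho,0.95\rho]$ and is constant on either side. ∎

## 3. Switching and pausing

In this section $E=\phi_0+F$ with $F\in\mathcal F$.

Fix a smooth $\chi:\mathbb R\to\mathbb R$ with $0\le\chi'\le1$, $\chi=0$ on $[0,\infty)$, and $\chi'=1$ on $(-\infty,-1]$. Put $\chi_\alpha(x)=\alpha\chi(x/\alpha)$. Then
$$\min(x,0)\le\chi_\alpha(x)\le\min(x+\alpha,0).$$

**Lemma 5 (crossing).** *Suppose $E$ has velocity $\nu$ at $z$. Let $D\in\mathcal F$ satisfy $D(z)=0$ and $\kappa:=-\langle\nabla D(z),\nu\rangle>0$. Let $w$ and $w_\alpha$ be the orbits from $z$ of $E+D$ and $E+\chi_\alpha\circ D$.*

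1. *$D(w(t))<0$ for all small $t>0$.*
2. *If $D(w)<0$ on $(0,L]$, then $w_\alpha\to w$ uniformly on $[0,L]$ as $\alpha\downarrow0$.*

*Proof.* Write $y=w_\alpha$ and $\theta=\chi_\alpha'(D(y))\in[0,1]$, so that
$$\xi:=-y'-\theta\nabla D(y)\in\partial E(y)\quad\text{a.e.}$$
All $O$ and $o$ terms below refer to $t\downarrow0$ and are uniform in $\alpha$.

Comparing with the orbit $z(\cdot)$ of $E$ by (F3) gives $y(t)-z=O(t)$. By (2),
$$E(y(t))\ge E(z)-\langle\nu,y(t)-z\rangle-O(t^2).$$
Hence (F2) gives
$$\int_0^t|y'|^2\le\langle\nu,y(t)-z\rangle+D(y(t))^-+O(t^2)=O(t).\tag{3}$$

We also have
$$z(\sqrt t)-y(t)=\sqrt t\,(\nu+o(1)),\qquad E(z(\sqrt t))-E(y(t))\le\sqrt t\,(-|\nu|^2+o(1)).$$
So (2) at $y(t)$, tested with $z(\sqrt t)$, yields $\langle\xi,\nu+o(1)\rangle\le-|\nu|^2+o(1)$. Since $\langle\nabla D(y(t)),\nu\rangle\le0$ for small $t$, it follows that
$$\langle y',\nu\rangle\ge|\nu|^2-o(1)(1+|y'|).$$
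By (3), $\int_0^t|y'|=O(t)$. Integrating therefore gives $\langle\nu,y(t)-z\rangle\ge t|\nu|^2-o(t)$. Combining this with (3),
$$\frac1t|y(t)-z-t\nu|^2\le\int_0^t|y'-\nu|^2\le D(y(t))^-+o(t).$$

Choose $c>0$ with $c+|\nabla D(z)|\sqrt c<\kappa$. If $D(y(t))>-ct$, the last estimate and Taylor's formula give
$$D(y(t))\le\big(-\kappa+|\nabla D(z)|\sqrt c+o(1)\big)t,$$
which is a contradiction for small $t$. So there is $h>0$, independent of $\alpha$, with $D(w_\alpha(t))\le-ct$ on $[0,h]$.

Thus $\theta=1$ on $[\alpha/c,h]$. By (F3) for $E+D$, we get $w_\alpha\to w$ uniformly on $[0,h]$. This proves (1).

In case (2), $D(w)$ is bounded above by a negative constant on $[h,L]$. The curve $w_\alpha$ solves the same equation as $w$ while $D(w_\alpha)<-\alpha$. By (F3), for small $\alpha$ this persists up to time $L$, and the convergence follows. ∎

**Lemma 6 (switching).** *Let $C_0,\dots,C_N\in\mathcal F$ be $\lambda$-Lipschitz and let $0=t_0<\dots<t_{N+1}$. Let $w$ be a continuous curve that is an orbit of $E+C_n$ on each $[t_n,t_{n+1}]$. Suppose that setting $a(t)=C_n(w(t))$ on $[t_n,t_{n+1}]$ defines a continuous function, and that for $1\le n\le N$:*

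* (a) *$a(t)>a(t_n)>a(t')$ whenever $t<t_n<t'$;*
* (b) *$C_n(w(t))>a(t)$ whenever $t<t_n$;*
* (c) *$E+C_{n-1}$ has a velocity $\nu_n$ at $w(t_n)$, and $\langle\nabla(C_n-C_{n-1})(w(t_n)),\nu_n\rangle<0$.*

*Then $w$ is a uniform limit of orbits from $w(0)$ of energies $E+C$, where $C\in\mathcal F$ is $\lambda$-Lipschitz.*

*Proof.* We use induction on $N$, the case $N=0$ being trivial. The induction step merges the last two pieces.

Put $a_N=a(t_N)$. By Lemma 5(1), $C_N(w)<C_{N-1}(w)$ on some interval $(t_N,t_N+h]$ with $t_N+h<t_{N+1}$. By (a), there is $\gamma>0$ with $a<a_N-\gamma$ on $[t_N+h,t_{N+1}]$. Truncate $C_{N-1}$ from below by setting
$$B=C_{N-1}-\chi_{\gamma/2}(C_{N-1}-a_N+\gamma/2).$$
Then $B\in\mathcal F$ is $\lambda$-Lipschitz, $B\ge\max(C_{N-1},a_N-\gamma)$, and $B=C_{N-1}$ where $C_{N-1}\ge a_N-\gamma/2$. Hence $D=C_N-B$ satisfies $D(w)<0$ on all of $(t_N,t_{N+1}]$.

Put $\tilde C=B+\chi_\alpha\circ D\in\mathcal F$. Its gradient is a convex combination of $\nabla B$ and $\nabla C_N$, so it is $\lambda$-Lipschitz. Also $\tilde C\ge\min(C_{N-1},C_N)$.

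By (a) and (b), $\tilde C=C_{N-1}$ near $w(t)$ for each $t\in[t_{N-1},t_N)$. Let $\tilde w$ equal $w$ up to time $t_N$ and follow $E+\tilde C$ afterwards. Then $\tilde w$ is an orbit of $E+\tilde C$ on $[t_{N-1},t_{N+1}]$.

Since $B=C_{N-1}$ near $w(t_N)$, Lemma 5(2) applies to $E+B$ and $D$. As $\alpha\downarrow0$, it gives $\tilde w\to w$ and $\tilde C(\tilde w)\to a$ uniformly on $[t_N,t_{N+1}]$.

For small $\alpha$, the curve $\tilde w$ and the functions $C_0,\dots,C_{N-2},\tilde C$ satisfy the hypotheses with $N-1$ switches. Indeed, (a) persists because $a_N<a(t_n)$ for $n<N$. Condition (b) persists because $\tilde C\ge\min(C_{N-1},C_N)$. Condition (c) is unchanged. The induction hypothesis now applies. ∎

Put $\pi_{b,L}(t)=t-\min\{(t-b)^+,L\}$. The curve $w\circ\pi_{b,L}$ is $w$ with a pause of length $L$ inserted at time $b$.

**Lemma 7 (pausing).** *Let $w$ be an orbit of $E$ on $[0,\infty)$, let $b,L>0$, and suppose $|\partial E|(w(b))<\eta$. Then $w\circ\pi_{b,L}$ is a locally uniform limit of orbits from $w(0)$ of energies $E+B$, where $B\in\mathcal F$ is $6\eta$-Lipschitz and vanishes near $w([0,b])$.*

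*Proof.* Put $z=w(b)$ and $A=w([0,b])$. If $z$ is critical, then $w$ is constant after time $b$ and $B=0$ works. Assume $z$ is not critical. Take $\rho$ so small that $|\partial E|(z)+\Lambda\rho/2\le\eta$. We claim that
$$E\ge E(z)-\eta\rho\quad\text{on }A_\rho.\tag{4}$$
Suppose $y\in A_\rho$ violates this. Since $E(w(t))\ge E(z)$ for $t\le b$, inequality (2) gives, a.e. on $(0,b)$,
$$\tfrac12\tfrac d{dt}|w-y|^2\le-\eta\rho+\tfrac\Lambda2|w-y|^2\le\tfrac\Lambda2\big(|w-y|^2-\rho^2\big).$$
At some time in $[0,b]$ we have $|w-y|\le\rho$, so Gronwall's lemma gives $|z-y|\le\rho$. Then (2) at $z$ gives $E(y)\ge E(z)-\eta\rho$, a contradiction. This proves (4).

For $\theta\in[0,1]$ put $B_\theta=2\theta\eta\rho(1-\zeta_{A,\rho})$. The orbit $w_\theta$ of $E+B_\theta$ from $w(0)$ equals $w$ on $[0,b]$. By (F3), the function $R(\theta)=\max_{[b,b+L]}|w_\theta-z|$ is continuous. By (F2),
$$R(\theta)^2\le L\big[E(z)-(E+B_\theta)(w_\theta(b+L))\big].\tag{5}$$

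By (4), $E+B_1>E(z)$ where $\operatorname{dist}(\cdot,A)=\rho$. So $w_1$ never leaves $A_\rho$, and (4) and (5) give $R(1)^2\le L\eta\rho$. On the other hand, $R(0)>0$ does not depend on $\rho$. For small $\rho$ we can therefore choose $\theta$ with $R(\theta)^2=2L\eta\rho$.

For this $\theta$ and all $t\ge b+L$, (5) gives
$$E(w_\theta(t))\le(E+B_\theta)(w_\theta(t))\le E(z)-2\eta\rho.$$
By (4), $w_\theta(t)$ then lies outside $A_\rho$, where $B_\theta$ is constant. Thus $w_\theta$ stays within $\sqrt{2L\eta\rho}$ of $z$ during $[b,b+L]$ and is an orbit of $E$ afterwards. Let $\rho\downarrow0$ and use (F3). ∎

## 4. Approximation by well-posed flows

Fix an orbit $u$ of $\phi$ on $[0,T]$ and put $K=u([0,T])$. By compactness of $K$,
$$\omega(r):=\sup\{|\nabla f(y)-\nabla f(x)|:x\in K,\ |y-x|\le2r\}\to0\quad\text{as }r\downarrow0.$$
Fix $r_0\in(0,1]$ with $\omega(r_0)\le1$. Let $\mathcal F_\delta$ be the set of $F\in\mathcal F$ such that
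$$|F(x)-f(x)|\le\delta,\qquad|\nabla F(y)-\nabla f(x)|\le\omega(|y-x|)+\delta\tag{6}$$
for all $x\in K$ and $|y-x|\le r_0$. If $F\in\mathcal F_\delta$ and $C\in\mathcal F$ is $\lambda$-Lipschitz, then
$$F+C-C(u_0)\in\mathcal F_{\delta+\lambda(1+\operatorname{diam}K)}.\tag{7}$$

### 4.1 Three auxiliary lemmas

**Lemma 8.** *$\mathcal F_\delta\ne\emptyset$ for every $\delta>0$.*

*Proof.* Choose $\delta'>0$ with $\omega(\delta')\le\delta/3$. The sets $K$ and $\nabla f(K)$ are compact. So there is a finite-rank orthogonal projection $P$ such that for $x\in K$,
$$|Px-x|\le\delta',\qquad|f(Px)-f(x)|\le\delta/3,\qquad|P\nabla f(x)-\nabla f(x)|\le\delta/3.$$
Since $|Py-x|\le2\max(|y-x|,\delta')$, the function $f\circ P$ satisfies (6) with $2\delta/3$ in place of $\delta$. Choose $g\in C_c^\infty(PH)$ within $\delta/3$ of $f|_{PH}$ in $C^1$ on the bounded set $P(K_{r_0})$, and take $F=g\circ P$. ∎

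**Lemma 9.** *There is a nondecreasing function $\mu$, positive on $(0,\infty)$ and with $\mu(0+)=0$, with the following property. For $F\in\mathcal F_1$, any orbit $w$ of $\phi_0+F$, and $x\in K$,*
$$|w(t+h)-x|\le|w(t)-x|+\mu(h)$$
*whenever the right side is less than $r_0$.*

*Proof.* Let $\Sigma_h$ be the contraction semigroup generated by $\phi_0$. Put
$$\mu(h)=\big(2+\max_K|\nabla f|\big)h+\sup_{x\in K,\ h'\le h}|\Sigma_{h'}x-x|.$$
This tends to $0$ with $h$, since $K$ is compact. While $w$ is within $r_0$ of $x$, (6) bounds $|\nabla F(w)|$ by $2+\max_K|\nabla f|$. Now compare $w(t+h)$ with $\Sigma_hx$ using (F1). ∎

**Lemma 10.** *Let $F_k\in\mathcal F_{\delta_k}$ with $\delta_k\to0$, and let $w_k$ be orbits of $E_k=\phi_0+F_k$ on $[0,\infty)$. Suppose $w_k(b)\to c$, where $c\in K$ is critical for $\phi$. Then there are $b_k>b$ with $b_k\to b$ and $|\partial E_k|(w_k(b_k))\to0$.*

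*Proof.* The convex function $\tilde\phi(y)=\phi_0(y)-\phi_0(c)+\langle\nabla f(c),y-c\rangle$ is nonnegative and vanishes at $c$. The curve $w=w_k$ solves
$$w'+\partial\tilde\phi(w)\ni g:=\nabla f(c)-\nabla F_k(w).$$
Fix a small $h>0$, take $k$ large, and put $d=|w(b)-c|$. On $[b,b+h]$, Lemma 9 gives $|g|\le\gamma:=\omega(d+\mu(h))+\delta_k$. Then (F1) gives $|w-c|\le R:=d+\gamma h$ there.

Integrating $\tilde\phi(w)\le\langle g-w',w-c\rangle$ yields
$$\int_b^{b+h}\tilde\phi(w)\le\gamma hR+d^2/2\le R^2.$$
So $\tilde\phi(w(t_1))\le2R^2/h$ for some $t_1\in(b,b+h/2)$.

By (F2), $|w'|^2=\langle g,w'\rangle-(\tilde\phi\circ w)'$, hence $|w'|^2\le\gamma^2-2(\tilde\phi\circ w)'$. The mean of $|w'|^2$ on $[t_1,t_1+h/2]$ is therefore at most $\gamma^2+8R^2/h^2\le9R^2/h^2$. So the slope is at most $3R/h$ at some time in $(b,b+h)$.

Finally, $\limsup_k3R/h\le3\omega(2\mu(h))$, which tends to $0$ with $h$. A diagonal choice finishes the proof. ∎

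### 4.2 Running ahead of an orbit

The next proposition gives a well-posed flow that follows the path of a given orbit and is, up to a small error, never behind it.

**Proposition 11.** *Let $v:[0,S]\to K$ be an orbit of $\phi$ from $u_0$, and let $0<\lambda<\min(1,S)$. There are $F_\lambda\in\mathcal F_{\lambda(2+\operatorname{diam}K)}$, a time $S_\lambda\ge0$, and a function $s:[0,S_\lambda]\to[0,S]$ such that the orbit $w_\lambda$ of $\phi_0+F_\lambda$ from $u_0$ satisfies*
$$|w_\lambda(t)-v(s(t))|\le\lambda,\qquad(1-\lambda)t\le s(t)+\lambda,\qquad s(S_\lambda)\ge S-\lambda.$$

*Proof.* **Step 1: parameters.** Choose the following positive numbers, in order:

* $r\le\min(\lambda,r_0)$ with $\omega(r)\le\lambda/4$;
* $\sigma=\lambda r/(4S)$ and $\beta=\lambda\sigma/4$, so that $\beta\le\lambda/4$;
* $\rho\le\min(r/12,\sigma/3)$ with $\omega(\rho)\le\beta/2$;
* $h\le\lambda/2$ such that $|v(q)-v(q')|\le\rho\sqrt\beta$ whenever $|q-q'|\le h$.

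Take $F\in\mathcal F_{\beta/2}$ and put $E=\phi_0+F$.

Let $\Gamma(x)=\lambda\sqrt{|x|^2+\rho^2}$. It is $\lambda$-Lipschitz, and its gradient is $\lambda/\rho$-Lipschitz. For $|x|\le r$,
$$|\nabla\Gamma(x)|\big(\omega(|x|)+\beta/2\big)\le|\nabla\Gamma(x)|^2+\beta.\tag{8}$$
Indeed, for $|x|\le\rho$ the left side is at most $\beta$. For $|x|\ge\rho$ we have $|\nabla\Gamma(x)|\ge\lambda/2\ge\omega(r)+\beta/2$.

For $s\in[0,S-h]$ define
$$G_s(y)=\frac1h\int_s^{s+h}\Gamma(y-v(q))\,dq-\sigma s,\qquad V(y)=\min_sG_s(y).$$
Each $G_s$ lies in $\mathcal F$, is $\lambda$-Lipschitz, and is bounded below by $-\sigma S$.

Also $G_s(y)\ge\lambda(|y-v(s)|-\rho)-\sigma s$. Hence, for $t\ge0$, the inequality
$$G_s(y)\le2\lambda\rho-(1-\lambda)\sigma t\tag{9}$$
implies
$$|y-v(s)|\le r/2\quad\text{and}\quad(1-\lambda)t\le s+\lambda.\tag{10}$$

**Step 2: a Lyapunov inequality.** Let $|y-v(s)|\le3r/4$ and $\xi\in\partial E(y)$. For $q\in[s,s+h]$ we have $|y-v(q)|\le r$, and $p_q:=\nabla\Gamma(y-v(q))$ is a positive multiple of $y-v(q)$. Monotonicity of $\partial\phi_0$, together with (6) and (8), gives for a.e. such $q$
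$$\frac d{dq}\Gamma(y-v(q))=-\langle p_q,v'(q)\rangle\le\langle p_q,\xi\rangle+|p_q|^2+\beta.$$
The mean of $p_q$ over $[s,s+h]$ is $\nabla G_s(y)$, and $|p_q-\nabla G_s(y)|^2\le\beta$. Averaging therefore gives
$$\partial_sG_s(y)+\sigma\le\langle\nabla G_s(y),\xi+\nabla G_s(y)\rangle+2\beta.\tag{11}$$

The function
$$\partial_sG_s(y)=h^{-1}\big[\Gamma(y-v(s+h))-\Gamma(y-v(s))\big]-\sigma$$
is uniformly continuous in $s$, uniformly in $y$. Choose $h'\in(0,h]$ so that it varies by at most $\beta$ on $s$-intervals of length $h'$, and put $m=\beta h'$.

If $s\le S-2h$ and $G_s(y)-V(y)\le m$, then
$$-m\le G_{s+h'}(y)-G_s(y)\le h'\big(\partial_sG_s(y)+\beta\big),$$
so $\partial_sG_s(y)\ge-2\beta$. By (11), along an orbit $y(t)$ of $E+G_s$ with $s\le S-2h$,
$$\frac d{dt}G_s(y(t))\le-(\sigma-4\beta)=-(1-\lambda)\sigma\tag{12}$$
at almost every time at which $|y-v(s)|\le3r/4$ and $G_s(y)-V(y)\le m$.

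**Step 3: a piecewise orbit.** We construct times $t_n$, indices $s_n$ and a curve $w$ such that
$$(G_{s_n}-V)(w(t_n))<m/2,\quad\text{and (9) holds for }(s,y,t)=(s_n,w(t_n),t_n).\tag{13}$$
Start with $t_0=0$, $w(0)=u_0$, and $s_0$ minimizing $s\mapsto G_s(u_0)$. Then (13) holds, since $G_0(u_0)\le2\lambda\rho$.

If $s_n>S-2h$, stop. Otherwise let $y$ be the orbit of $E+G_{s_n}$ starting from $w(t_n)$ at time $t_n$. Let $t^*$ be the first time at which $(G_{s_n}-V)(y)=m$.

By (10), (12) and continuity, both (9) and (12) hold along $y$ until $t^*$. Here we use that (10) keeps $y$ within $r/2$ of $v(s_n)$, while (12) needs only $3r/4$. Since $G_{s_n}$ is bounded below, $t^*<\infty$.

Choose $s_{n+1}$ minimizing $s\mapsto G_s(y(t^*))$, and put
$$\Delta(t)=(G_{s_n}-G_{s_{n+1}})(y(t)).$$
Then $\Delta(t_n)<m/2$ and $\Delta(t^*)=m$.

A locally absolutely continuous real function maps null sets, and the set where its derivative vanishes, to null sets. So we can choose $m_{n+1}\in(m/2,m)$ such that, at the first time $t_{n+1}\in(t_n,t^*)$ with $\Delta=m_{n+1}$, the energy $E+G_{s_n}$ has velocity $y'(t_{n+1})$ and $\Delta'(t_{n+1})\ne0$. Because it is a first hitting time, $\Delta'(t_{n+1})>0$.

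Set $w=y$ on $[t_n,t_{n+1}]$. At $w(t_{n+1})$ we have $G_{s_{n+1}}=G_{s_n}-m_{n+1}$, so (13) holds for $n+1$.

Each step lowers $G_{s_n}(w(t_n))$ by more than $m/2$, so the construction stops. Let $S_\lambda=t_{N+1}$ be its last time. Put $s(t)=s_n$ on $[t_n,t_{n+1})$ and $s(S_\lambda)=s_{N+1}>S-\lambda$. Then (10) holds for $(s(t),w(t),t)$ on $[0,S_\lambda]$. If the construction stops at once, take $F_\lambda=F$.

**Step 4: a single potential.** We check the hypotheses of Lemma 6 for $C_n=G_{s_n}+m_1+\dots+m_n$.

The function $a$ is continuous by construction, and strictly decreasing by (12). This gives (a). Condition (c) is the inequality $\Delta'(t_{n+1})>0$.

For (b), let $t\in[t_j,t_{j+1})$. Then $(C_{j+1}-C_j)(w(t))>0$ by the definition of $t_{j+1}$. For $n\ge j+2$,
$$(C_n-C_j)(w(t))\ge-m+m_{j+1}+m_{j+2}>0.$$

So there is a $\lambda$-Lipschitz $C\in\mathcal F$ such that the orbit of $E+C$ from $u_0$ is within $r/2$ of $w$ on $[0,S_\lambda]$. Take $F_\lambda=F+C-C(u_0)$ and use (7). ∎

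### 4.3 Matching the time parametrization

**Proposition 12.** *For every $\delta>0$ there is $F\in\mathcal F_\delta$ such that the orbit of $\phi_0+F$ from $u_0$ is within $\delta$ of $u$ on $[0,T]$.*

*Proof.* **Step 1: deleting the critical times.** Let $Z\subset[0,T]$ be the closed set of times at which $u$ is critical. Put
$$\mathsf z(t)=|[0,t]\setminus Z|,\qquad S=\mathsf z(T).$$
By (F2), $u'=0$ a.e. on $Z$. So $u$ is constant wherever $\mathsf z$ is, and $u=v\circ\mathsf z$ for a continuous surjection $v:[0,S]\to K$.

The map $\mathsf z$ translates the components of $(0,T)\setminus Z$ onto disjoint intervals of total length $S$. On these intervals $v$ is a translate of $u$. For $0<t_1<t_2$,
$$v(\mathsf z(t_2))-v(\mathsf z(t_1))=\int_{[t_1,t_2]\setminus Z}u'=\int_{\mathsf z(t_1)}^{\mathsf z(t_2)}v'.$$
Hence $v$ is an orbit of $\phi$, and $v(s)$ is noncritical for a.e. $s$.

**Step 2: approximating $v$.** We claim there are $F_k\in\mathcal F_{\delta_k}$ with $\delta_k\to0$ such that the orbits $w_k$ of $\phi_0+F_k$ from $u_0$ converge to $v$ uniformly on $[0,S]$.

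If $S=0$, use Lemma 8. Otherwise apply Proposition 11 with $\lambda_k\to0$, and pass to a subsequence with $S_{\lambda_k}\to S'\le S$.

By Lemma 9, $\operatorname{dist}(w_k,K)\to0$ uniformly on $[0,S']$, and the $w_k$ are equicontinuous there. By Arzelà–Ascoli, a subsequence converges uniformly to some $\bar w:[0,S']\to K$. By (6), $\nabla F_k(w_k)\to\nabla f(\bar w)$ uniformly, so $\bar w$ is an orbit of $\phi$ by (F1). Proposition 11 and Lemma 9 give
$$\bar w(S')=v(S),\qquad\bar w(t)\in v([t,S])\quad\text{for }t\le S'.\tag{14}$$

By (F2), $e=-\phi\circ v$ is strictly increasing, with $e(0)=-\infty$ allowed. So $v$ is a homeomorphism onto $K$. Thus $\bar w=v\circ\mathsf s$, where $\mathsf s$ is continuous and $\mathsf s(0)=0$. The map $\mathsf s$ is nondecreasing, because $\bar e=-\phi\circ\bar w=e\circ\mathsf s$ is.

Define a Borel function $j$ on the range of $e$ by $j(e(s))=|\partial\phi|^{-2}(v(s))$ when this slope is positive and finite, and $j(e(s))=0$ otherwise. By (F2), $j(e)e'=1$ and $j(\bar e)\bar e'\le1$ almost everywhere. For $t_1<t_2$ with $\mathsf s(t_1)>0$, two monotone absolutely continuous changes of variable give
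$$\mathsf s(t_2)-\mathsf s(t_1)=\int_{\bar e(t_1)}^{\bar e(t_2)}j=\int_{t_1}^{t_2}j(\bar e)\bar e'\le t_2-t_1.$$
So $\mathsf s(t)\le t$. With (14), this forces $\mathsf s(t)=t$ and $S'=S$. The claim follows.

**Step 3: restoring the pauses.** Divide $[0,T]$ into $n$ equal closed intervals $I$. Whenever $I\cap Z\neq\emptyset$, replace $I\cap Z$ by $[t_I,t_I+|I\cap Z|]$, where $t_I=\min(I\cap Z)$. Call the resulting set $Z'$, and put $\Pi(t)=|[0,t]\setminus Z'|$.

Then $\Pi=\mathsf z$ at the grid points and at each $t_I$, and $|\Pi-\mathsf z|\le T/n$. Fix $n$ so large that $|v\circ\Pi-u|\le\delta/2$. We can write
$$\Pi=\pi_{b_J,L_J}\circ\dots\circ\pi_{b_1,L_1},\qquad0\le b_1<\dots<b_J\le S,$$
where each $v(b_i)$ is critical.

Lemma 10 gives positive times $b_{i,k}\to b_i$ and numbers $\eta_k\to0$ with
$$|\partial(\phi_0+F_k)|(w_k(b_{i,k}))<\eta_k.$$
Define $\Pi_k$ like $\Pi$, with $b_{i,k}$ in place of $b_i$. Then $\Pi_k\to\Pi$ and $w_k\circ\Pi_k\to v\circ\Pi$ uniformly on $[0,T]$. Here Lemma 9 covers arguments slightly larger than $S$.

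For fixed large $k$, apply Lemma 7 at the times $b_{J,k},\dots,b_{1,k}$, in this order. Each application leaves the earlier part of the orbit, and the slopes along it, unchanged. So the next application is legitimate. Composing with $\pi_{b,L}$ does not increase uniform errors on $[0,T]$.

We obtain a $6J\eta_k$-Lipschitz $B\in\mathcal F$ such that the orbit of $\phi_0+F_k+B$ from $u_0$ is within $1/k$ of $w_k\circ\Pi_k$ on $[0,T]$. The number $J$ does not depend on $k$. By (7), $F=F_k+B-B(u_0)$ works for large $k$. ∎

## 5. Proof of Theorem 2

We may assume $\varepsilon\le1$. Choose $0<r\le\min(\varepsilon,r_0)$ with $\omega(r)\le\varepsilon/20$, and put $\delta=\varepsilon r/24$. Take $F$ from Proposition 12, and let $w$ be the orbit of $E=\phi_0+F$ from $u_0$. Define
$$\psi=\zeta_{K,r}\,(F-f).$$

On $K_r$ we have $|\nabla(F-f)|\le\varepsilon':=2\omega(r)+\delta$. Integrating from a nearest point of $K$ gives $|F-f|\le\delta+r\varepsilon'$ there. Therefore
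$$\|\psi\|_{C^1}\le4\delta/r+5\varepsilon'\le\varepsilon.$$
On $K_{r/2}$ we have $\phi+\psi=E$, and $w([0,T])\subset K_\delta$. Together with (F3), this proves part (1).

For part (2), let $(W^n)$ solve the scheme for $E$ on the given grid. For small $\bar\tau$, each step is a strongly convex problem with strong minimizer $W^n$, and (F4) gives $|W^n-u(t_n)|\le2\delta$. It remains to exclude competitors outside $K_{r/2}$ when $E$ is replaced by $\phi+\psi$.

Choose a finite set $Y\subset\operatorname{dom}\phi_0$ with $K\subset Y_\delta$. The point $x=W^{n-1}$ is within $3\delta$ of $Y$, so
$$E(W^n)+\frac{|W^n-x|^2}{2\tau_n}\le\max_YE+\frac{r^2}{128\tau_n}.$$

By (Q), there is $c_1>0$ with $(\phi+\psi)(y)\ge-c_1(1+|y-x|^2)$ for all $x\in K_1$ and $y\in H$. If $y\notin K_{r/2}$, then $|y-x|\ge r/4$. So for $\bar\tau\le1/(4c_1)$,
$$(\phi+\psi)(y)+\frac{|y-x|^2}{2\tau_n}\ge-c_1+\frac{r^2}{64\tau_n}.$$
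For small $\bar\tau$ the second bound exceeds the first by at least $1$. Hence $W^n$ is the strong minimizer in (1). ∎

## 6. Proofs of Theorem 1 and Corollary 3

In infinite dimension, the problems (1) may have no minimizer after time $T$. The next lemma repairs this.

It uses Stegall's variational principle [P, Theorem 5.15]: a proper lower semicontinuous function that is bounded below on a closed ball of $H$ acquires a strong minimizer on that ball after adding a suitable linear functional of arbitrarily small norm. (Infinite values are handled by truncation.)

**Lemma 13.** *Let $\Phi$ be proper, lower semicontinuous, and bounded below by $-c_0|x|^2$ minus a constant. Let $\tau<1/(2c_0)$ and $N\ge1$. Suppose $U^1,\dots,U^N$ are successive strong minimizers in the scheme for $\Phi$ with step $\tau$, starting from $U^0$. For each $\epsilon>0$ there is $b\in C^1(H)$ with $\|b\|_{C^1}\le\epsilon$ such that the scheme for $\Phi+b$ from $U^0$ has exactly one infinite solution, and this solution extends $U^0,\dots,U^N$.*

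*Proof.* Start with $\Phi_N=\Phi$. Suppose that $\Phi_n$ and $U^1,\dots,U^n$ have been constructed, and that for $1\le j\le n$ the point $U^j$ is the strong minimizer of
$$P_j^n=\Phi_n+|\cdot-U^{j-1}|^2/(2\tau).$$
Put $X_j^n=P_j^n-P_j^n(U^j)\ge0$ and $P=\Phi_n+|\cdot-U^n|^2/(2\tau)$. The function $P$ is bounded below.

If $U^n$ is a strong minimizer of $P$, stop and take $b=\Phi_n-\Phi$. The unique continuation is constant.

Otherwise $P$ has a minimizing sequence bounded away from $U^n$. If $U^j\ne U^n$, then $P(U^j)>P(U^n)$, because $\Phi_n(U^j)\ge\Phi_n(U^n)$. By lower semicontinuity, a tail of the sequence stays at distance at least $2\rho$ from all of $U^1,\dots,U^n$, for some $\rho>0$.

Given a small $\gamma>0$, choose a term $y$ of this tail with $P(y)<\inf P+\gamma/2$. Put
$$b_n=-\gamma\,\zeta_{\{y\},\rho/2}+\zeta_{\{y\},\rho}\,\langle p,\cdot-y\rangle.$$
By Stegall's principle, we can choose $|p|<\gamma/(4\rho)$ so that $P+b_n$ has a strong minimizer $U^{n+1}$ on $\bar B(y,\rho/2)$. Its value is less than $\inf P-\gamma/2$. Outside that ball, $P+b_n\ge\inf P-\gamma/4$. So $U^{n+1}$ is a strong minimizer on $H$.

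The support of $b_n$ is at distance at least $\rho$ from each $U^j$, $1\le j\le n$. On $\{|\cdot-U^j|\ge\rho\}$, the function $X_j^n$ has a positive lower bound. For small $\gamma$ we therefore have
$$\|b_n\|_{C^1}\le2^{-n}\epsilon,\qquad|b_n|\le2^{-n}X_j^n\quad(1\le j\le n).$$
Put $\Phi_{n+1}=\Phi_n+b_n$. Then $X_j^{n+1}=X_j^n+b_n\ge(1-2^{-n})X_j^n$, so the induction continues.

If the process never stops, put $b=\sum_nb_n$. Since $\prod_{n\ge1}(1-2^{-n})>0$, every $U^j$ remains the unique minimizer of its problem for $\Phi+b$. ∎

**Proof of Theorem 1.** Let $(u_k)$ be any sequence of orbits on $[0,\infty)$ from $u_0$. Apply Theorem 2 to $u_k$ with $T=k+1$ and $\varepsilon=1/k$, obtaining $\psi^k$ and $\bar\tau_k$.

Decrease the numbers $\bar\tau_k$ so that they are less than $\min(1,1/(2c_0))$ and decrease strictly to $0$. Also require that $u_k$ oscillates by at most $1/k$ on subintervals of $[0,k+1]$ of length $\bar\tau_k$.

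For $\tau\in(\bar\tau_{k+1},\bar\tau_k]$, apply Lemma 13 to $\phi+\psi^k$ with $N=\lfloor(k+1)/\tau\rfloor$ and $\epsilon=1/k$. Put $\psi_\tau=\psi^k+b$. There is then exactly one discrete solution, and
$$\|\psi_\tau\|_{C^1}\le2/k,\qquad\sup_{[0,k]}|U_\tau-u_k|\le2/k.\tag{15}$$
Taking $u_k=u$ for all $k$ proves the theorem. ∎

**Proof of Corollary 3.** The first assertion follows by the standard argument; compare [FS, §2.3]. Let $\ell_\tau=\operatorname{Lip}\psi_\tau\to0$, and normalize $\psi_\tau(u_0)=0$.

The energies $\phi+\psi_\tau$ satisfy (Q) uniformly for small $\tau$. By the a priori estimate [AGS, Lemma 3.2.2], the piecewise affine interpolants $\hat U_\tau$ are bounded in $H^1(0,T;H)$ for each $T$. So if $U_\tau\to u$ pointwise along a sequence, the convergence is locally uniform, and $\hat U_\tau'\rightharpoonup u'$ in $L^2(0,T;H)$.

Taking directional derivatives in (1) and using the convex sum rule gives
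$$-\hat U_\tau'-\nabla f(U_\tau)+e_\tau\in\partial\phi_0(U_\tau),\qquad|e_\tau|\le\ell_\tau.$$
The operator induced by $\partial\phi_0$ on $L^2(0,T;H)$ is maximal monotone, hence strongly-weakly closed. So $u$ is an orbit. The set $\mathrm{GMM}$ is closed, being a set of cluster points in the metrizable topology of locally uniform convergence.

Conversely, let $\mathcal C$ be a nonempty closed separable set of orbits from $u_0$. Let $(u_k)$ list a countable dense subset of $\mathcal C$, with each element repeated infinitely often. By (15), the cluster points of $U_\tau$ as $\tau\downarrow0$ are exactly the elements of $\mathcal C$. ∎

**Remark.** The convex term cannot be replaced by a concave Lipschitz one. For $\phi(x)=\min(x,-2x)$ on $\mathbb R$, the curve $u(t)=-t$ solves $u'=-\phi'(u)$ for all $t>0$. Suppose $\psi(0)=0$ and $\ell=\operatorname{Lip}\psi<1/2$.

In the first problem of (1), the values on $y\le0$ are at least $-\tau(1+\ell)^2/2$. The minimum is at most $-\tau(2-\ell)^2/2$, so $U^1>0$. Comparing the first problem with the later ones gives $(U^{n+1}-U^1)U^n\ge0$, so all $U^n$ with $n\ge1$ are positive. Hence $u\notin\mathrm{GMM}$ for any family with $\operatorname{Lip}\psi_\tau\to0$.
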